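# A direct proof of well-posedness and regularity for Neumann problems and fractional p-Laplacians on unbounded metric measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capogna, Gibara, Korte and Shanmugalingam studied the $p$-Laplace Neumann problem on unbounded uniform domains, and the induced fractional $p$-Laplacian on doubling spaces. We give a short proof of their existence, uniqueness, stability, Hölder and Harnack theorems. It rests on convexity and one elementary trace inequality, and it approximates neither the space nor the data. We also show that their stability estimate is false as printed, because its weight vanishes at the base point. We prove it for the same class of data with the weight truncated there, and with the optimal dependence on the truncation.

## 1. Results

### Setting

Fix $1<p<\infty$ and $0<\Theta<p$, and put $\theta=1-\Theta/p$ and $p'=p/(p-1)$. Let $\Omega$ be a locally compact, noncomplete metric space with completion $X$ and boundary $Z=X\setminus\Omega$. Write $\delta(x)=\operatorname{dist}(x,Z)$. Balls are taken in $X$. The hypotheses are those of [CGKS].

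* **(H0)** $\Omega$ is a uniform domain with constant $A\ge1$.
* **(H1)** $\mu$ is a doubling measure on $X$, with $\mu(Z)=0$, supporting a $p$-Poincaré inequality.
* **(H2)** $Z$ is uniformly perfect and carries a Radon measure $\nu$ with $\nu(B(x,r))\approx r^{-\Theta}\mu(B(x,r))$ for $x\in Z$ and $0<r<2\operatorname{diam}Z$.

Let $D=D^{1,p}(X)$ be the space of functions with an upper gradient in $L^p(\mu)$. Fix a Cheeger differential $\nabla$. It is linear, and $|\nabla v|$ is comparable to the minimal $p$-weak upper gradient of $v$. Unless stated otherwise, implicit constants depend only on $p$ and the constants in these hypotheses. Write
$$\|\nabla v\|=\|\nabla v\|_{L^p(\mu)},\qquad \mathcal E(u,v)=\int_X|\nabla u|^{p-2}\nabla u\cdot\nabla v\,d\mu .$$
The trace $Tv(x)$ is the $\mu$-Lebesgue value of $v$ at $x\in Z$. It exists $\nu$-a.e. by Lemma 2 below. A function $u\in D$ *solves the Neumann problem with datum $f$* if
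$$\mathcal E(u,\varphi)=\int_Z f\,T\varphi\,d\nu\qquad\text{for all }\varphi\in D. \tag{1}$$

Fix $x_0\in Z$ and let $J(x)=d(x,x_0)^{\theta p'}\nu(B(x_0,d(x,x_0)))^{p'/p}$. Call $f$ *admissible* if
$$f\in L^{p'}(\nu)\cap L^{p'}(J\nu)\quad\text{and}\quad\int_Zf\,d\nu=0 .$$
Section 4 shows that functions in this intersection are integrable. For a finite $\rho$ with $0<\rho\le\operatorname{diam}Z$, put $R(x)=\max\{\rho,d(x,x_0)\}$ and
$$\omega(x)=R(x)^\theta\,\nu(B(x_0,R(x)))^{1/p},\qquad N_\rho(f)=\frac{\|f\omega\|_{L^{p'}(\nu)}}{\nu(B(x_0,\rho))^{1/p}} .$$
The weight $\omega^{p'}$ is the maximum of $J$ and a positive constant. Hence $N_\rho$ is an equivalent norm on $L^{p'}(\nu)\cap L^{p'}(J\nu)$.

Since $\nu$ is doubling and $Z$ is uniformly perfect, there are $Q,Q'>0$ with
$$(r/R)^{Q}\lesssim\frac{\nu(B(x,r))}{\nu(B(x,R))}\lesssim (r/R)^{Q'}\qquad(x\in Z,\ 0<r\le R\le2\operatorname{diam}Z). \tag{2}$$
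We may take for $Q$ any lower mass exponent $Q_\nu$ of $\nu$. One choice is $Q_\mu-\Theta$, where $Q_\mu$ is a lower mass exponent of $\mu$. Finally, put
$$a=\min\{1,p-1\},\qquad \kappa=\frac{1-a}{p-1},\qquad\tau=\frac a{p-1}.$$

### Statements

**Theorem A.** Assume (H0)–(H2), and let $f,f_1,f_2$ be admissible.

1. Problem (1) has a solution $u$, unique up to a constant, and $\|\nabla u\|^{p-1}\lesssim N_\rho(f)$.
2. Solutions $u_1,u_2$ with data $f_1,f_2$ satisfy
$$\|\nabla u_1-\nabla u_2\|\lesssim\big(N_\rho(f_1)+N_\rho(f_2)\big)^\kappa N_\rho(f_1-f_2)^\tau. \tag{3}$$
3. Suppose $Tu\ge0$, and $f=0$ on a relatively open set $W\subset Z$. Then $\sup_Bu\lesssim\inf_Bu$ for every ball $B$ with $2B\subset\Omega\cup W$.
4. Let $B$ be a ball of radius $R\le\operatorname{diam}Z$. Suppose $f\in L^q(2B,\nu)$, where $1\le q\le\infty$ and
$$\alpha:=\frac{\theta p-Q/q}{p-1}>0 .$$
Let $\beta_0$ be the Hölder exponent of $p$-harmonic functions from (F3) below. Let $0<\varepsilon\le\min\{\alpha,\beta_0\}$, excluding only the case $\varepsilon=\alpha=\beta_0$. Then
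$$|u(x)-u(y)|\le C\big(\|\nabla u\|+\|f\|_{L^q(2B,\nu)}^{1/(p-1)}\big)\,d(x,y)^\varepsilon\qquad(x,y\in B),$$
where $C$ depends also on $q,Q,\varepsilon,R$ and $\mu(B)$.

With $Q=Q_\mu-\Theta$ and $q_0=(Q_\mu-\Theta)/(p-\Theta)$ we have $\alpha=p'\theta(1-q_0/q)$. So part 4 includes the exponent $\min\{\beta_0,\theta(1-q_0/q)\}$ of [CGKS]. If $Z$ is bounded, larger balls centred on $Z$ are handled by chaining balls of radius $\operatorname{diam}Z$.

Now let $(Z,d_Z,\nu)$ be any complete, unbounded, uniformly perfect doubling space, and let $0<\theta<1$. Let $HB=HB^\theta_{p,p}(Z)$ consist of the functions $g\in L^p_{\rm loc}(\nu)$ with
$$[g]^p=\iint\frac{|g(x)-g(y)|^p}{d_Z(x,y)^{\theta p}\,\nu(B(x,d_Z(x,y)))}\,d\nu(x)\,d\nu(y)<\infty .$$
The operator of [CGKS] is defined through a uniformized hyperbolic filling [BBS, Bu]. This is a metric graph $\Omega$ satisfying (H0)–(H2) with $\Theta=p(1-\theta)$, whose boundary is $Z$ with $d\approx d_Z$. With $\nabla$ the derivative along edges, all its constants other than uniform perfectness depend only on $p$, $\theta$ and the doubling constant $C_\nu$. Any other choice of $\Omega$ and $\nabla$ satisfying our hypotheses works too, with constants depending on that choice.

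**Theorem B.** Every $g\in HB$ has a unique extension $\hat g\in D$ such that $T\hat g=g$ and $\mathcal E(\hat g,\varphi)=0$ whenever $T\varphi=0$. The form $\mathcal E_T(g,\psi)=\mathcal E(\hat g,\hat\psi)$ satisfies $\mathcal E_T(g,g)\approx[g]^p$, with constants depending only on $p,\theta,C_\nu$.

Write $(-\Delta_p)^\theta g=f$ if $\mathcal E_T(g,\psi)=\int f\psi\,d\nu$ for all $\psi\in HB$. For admissible data the following hold.

1. There is a solution $g$, unique up to a constant. If also $f\in L^q(\nu)$ with $q>\max\{1,Q_\nu/\theta\}$, then $g$ is Hölder continuous with exponent $\min\{\theta,\beta_0\}$.
2. For solutions $g_1,g_2$ with data $f_1,f_2$, estimate (3) holds with $[g_1-g_2]$ on the left.
3. If $g\ge0$, and $f=0$ on an open set $W$, then $\sup_Bg\lesssim\inf_Bg$ for every ball $B$ of $Z$ with $4B\subset W$.

As in [CGKS], where it is deduced from a local estimate, Hölder continuity is meant on every bounded set.

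### Two necessary corrections

In [CGKS] the stability estimates are printed with $\|\cdot\|_{L^{p'}(J\nu)}$ in place of $N_\rho$. That version fails in every space satisfying the hypotheses.

**Proposition C.** For every $x_0$ and $\rho$ there is a nonzero admissible $f$ whose solution satisfies
$$\|\nabla u\|^{p-1}\gtrsim N_\rho(f)\ge\nu(B(x_0,\rho))^{-1/p}\,\|f\|_{L^{p'}(J\nu)} .$$

With $f_2=0$, the printed estimates would give $\|\nabla u\|^{p-1}\le C\|f\|_{L^{p'}(J\nu)}$. (In the fractional case, use $[Tu]\approx\|\nabla u\|$.) This is impossible, since $\nu(B(x_0,\rho))\to0$ as $\rho\to0$. The proposition also shows that the factor $\nu(B(x_0,\rho))^{-1/p}$ in $N_\rho$ is optimal. The error is the change of base point at the end of the proof of [CGKS, Lemma 3.7].

Secondly, the Hölder constant in [CGKS] is said to depend on $f$ only through $\|f\|_{L^q(2B)}$. A term such as $\|\nabla u\|$ is also needed. To see this, take $p=2$ in a half-plane and multiply a nonzero datum vanishing on $2B$ by a large constant.

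With these corrections, Theorems A and B contain all three theorems in the introduction of [CGKS].

### Previous proofs and what is new

For bounded domains the Neumann theory is due to [MS] and [CKKSS]. Data in the dual of the Besov space were treated, again for bounded domains, by the direct method in [GS2].

In the unbounded case, [CGKS] truncates the datum, conformally deforms an auxiliary domain into a bounded one, and applies [MS]. It then passes to the limit using the Besov trace theorem, uniform boundedness and repeated applications of Mazur's lemma. A separate exhaustion constructs $\hat g$. The Dirichlet problem has also been solved by sphericalization [KRST], and by energy minimization [Ha]. Regularity is quoted in [CGKS] from [CKKSS]. The better exponent $\alpha$ was obtained for $\alpha<\beta_0$ in [CGKS2], following Ono, using an Adams-type inequality and the Keith–Zhong theorem.

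Here a single inequality, Lemma 2, does the work. Its proof is Fubini's theorem and a geometric series.

* Applied to $\nu$, it shows that the datum is a bounded functional on $D/\mathbb R$. One minimization then solves the problem, with no Besov spaces or auxiliary domains.
* Applied to $|f|\nu$, it lets the stability inequality compare $u$ with its $p$-harmonic replacement. This gives Hölder continuity with no Adams inequality, Keith–Zhong theorem or capacity estimate.

The new contributions are this route and Proposition C. Convex minimization, telescoping [HK] and harmonic replacement are classical. We use no result from [CGKS], [CGKS2], [CKKSS] or [MS]. Theorem B also needs the trace theorem of [Ma, GS1], which [CGKS] quotes. We prove it in the appendix.

## 2. Standard facts

Write $v_B$ for the $\mu$-mean of $v$ over $B$. For a ball $B$ of radius $r$, put
$$e_v(B)=r\Big(\frac1{\mu(B)}\int_B|\nabla v|^p\,d\mu\Big)^{1/p}.$$

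**(F1)** [BB, HKST] The space $X$ is proper, and the Newtonian spaces $N^{1,p}(B)$ are complete. The space $D$ is a lattice, and $\nabla v=0$ a.e. on each level set of $v$. There is $\lambda\ge1$ such that
$$\big((|v-v_B|^p)_B\big)^{1/p}\lesssim e_v(\lambda B).$$
If $v=0$ a.e. outside a ball $B$ of radius at most $\frac18\operatorname{diam}X$, then $|v|_B\lesssim e_v(B)$.

**(F2)** [BS; AS, Proposition 7.1] Restriction identifies $D$ with $D^{1,p}(\Omega)$.

**(F3)** [KS] Call $h\in D$ *$p$-harmonic* in an open set $U\subset X$ if $\mathcal E(h,\varphi)=0$ for all $\varphi\in D$ with compact support in $U$. Such an $h$ is a quasiminimizer and has a continuous representative in $U$. There are $L\ge2$ and $\beta_0\in(0,1]$, depending only on $p$, (H1) and $\nabla$, with the following property. If $h$ is $p$-harmonic in a ball $LB$ of radius at most $\frac18\operatorname{diam}X$, then
$$e_h(B)\lesssim\operatorname{osc}_{2B}h,\qquad\operatorname{osc}_Bh\lesssim e_h(LB),\qquad\operatorname{osc}_Bh\le L^{-\beta_0}\operatorname{osc}_{LB}h,$$
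and $\sup_Bh\lesssim\inf_Bh$ if $h\ge0$. These are the Caccioppoli inequality, local boundedness, the oscillation decay that defines the exponent in [KS, Theorem 5.2], and Harnack's inequality.

We record three direct consequences of the hypotheses and these facts. First, if $h$ is $p$-harmonic in $B(y,r)$ with $r\le\frac18\operatorname{diam}X$, then (F3) gives
$$e_h(B(y,t))+\operatorname{osc}_{B(y,t)}h\lesssim(t/r)^{\beta_0}e_h(B(y,r))\qquad(t\le r/(2L)). \tag{4}$$
Second, a ball $B(z,t)$ containing a point $\xi\in Z$ lies in $B(\xi,2t)$. So (H2) and doubling give
$$\nu(B(z,t))\lesssim t^{-\Theta}\mu(B(z,t))\qquad(z\in X,\ t\le2\lambda\operatorname{diam}Z). \tag{5}$$
Third, by (H0) and the Arzelà–Ascoli theorem, any $x,y\in X$ are joined by a 1-Lipschitz curve $\gamma:[0,\ell]\to X$ with
$$\ell\le A\,d(x,y),\qquad\delta(\gamma(t))\ge\min\{t,\ell-t\}/A. \tag{6}$$

## 3. Two lemmas

**Lemma 1 (convexity).**

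(a) Let $F,G$ be vector fields in $L^p$ of any measure, and suppose that
$$\int(|F|^{p-2}F-|G|^{p-2}G)\cdot(F-G)\le\Lambda\|F-G\|_p$$
for some $\Lambda\ge0$. Then $\|F-G\|_p\lesssim(\|F\|_p+\|G\|_p)^{1-a}\Lambda^\tau$.

(b) Give $D/\mathbb R$ the norm $\|\nabla v\|$. Let $V$ be a closed subspace, $\Phi\in V^*$ and $u_0\in D/\mathbb R$. There is exactly one $u\in u_0+V$ with $\mathcal E(u,\varphi)=\Phi(\varphi)$ for all $\varphi\in V$. If $\Phi=0$, it has the least norm in $u_0+V$.

*Proof.* (a) Call the integral $I$. By the elementary monotonicity inequality, its integrand is at least $c_p(|F|+|G|)^{p-2}|F-G|^2$. For $p\ge2$ this gives $\|F-G\|_p^p\lesssim I$. For $p<2$, Hölder's inequality gives $\|F-G\|_p^2\lesssim(\|F\|_p+\|G\|_p)^{2-p}I$. In both cases, insert the hypothesis and divide by $\|F-G\|_p$.

(b) Normalize a Cauchy sequence $(v_n)$ in $D/\mathbb R$ to have mean zero on a fixed ball. By (F1) it converges in $N^{1,p}(B)$ for every ball $B$. Its limit $v$ has $\nabla v=\lim\nabla v_n\in L^p(\mu)$. Thus $\nabla$ identifies $D/\mathbb R$ with a closed subspace of the $L^p$ vector fields, so $D/\mathbb R$ is reflexive (see also [Sh]).

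The functional $\frac1p\|\nabla u\|^p-\Phi(u-u_0)$ is continuous, convex and coercive on $u_0+V$, so it has a minimizer. Differentiating gives the equation. Uniqueness follows from (a) with $\Lambda=0$. ∎

**Lemma 2 (trace inequality).** Let $B$ be a ball of radius $r$, let $s>0$, and let $\sigma$ be a Borel measure with
$$\sigma(B(z,t))\le M\,t^{s-p}\mu(B(z,t))\qquad(z\in X,\ 0<t\le\lambda r).$$
Every $v\in D$ has a $\mu$-Lebesgue value $v^*(y)$ at $\sigma$-a.e. $y$, and
$$\|v^*-v_B\|_{L^p(B,\sigma)}\le C_s\,(Mr^s)^{1/p}\,\|\nabla v\| .$$

*Proof.* Let $t_j=2^{-j}r$. By Fubini's theorem and doubling,
$$\int e_v(B(y,\lambda t_j))^p\,d\sigma(y)\lesssim t_j^p\int|\nabla v(z)|^p\,\frac{\sigma(B(z,\lambda t_j))}{\mu(B(z,\lambda t_j))}\,d\mu(z)\lesssim Mt_j^s\|\nabla v\|^p .$$
Hence $S(y)=\sum_{j\ge0}e_v(B(y,\lambda t_j))$ satisfies $\|S\|_{L^p(\sigma)}\le C_s(Mr^s)^{1/p}\|\nabla v\|$.

Where $S(y)<\infty$, the mean oscillations of $v$ on the balls $B(y,t_j)$ are summable by (F1). So $v^*(y)$ exists, and $|v^*(y)-v_{B(y,r)}|\lesssim S(y)$.

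For $y\in B$, (F1) on $2B$ gives $|v_{B(y,r)}-v_B|\lesssim r\mu(B)^{-1/p}\|\nabla v\|$. This term obeys the required bound because $\sigma(B)\le Mr^{s-p}\mu(B)$. ∎

By (5), Lemma 2 applies to $\sigma=\nu$ with $s=\theta p$, $M\approx1$ and $r\le2\operatorname{diam}Z$.

## 4. Existence, uniqueness and stability

*Proof of Theorem A(1) and A(2).* Let $r_k=2^k\rho$, $B_k=B(x_0,r_k)$ and $m_k=\nu(B_k)$, for those $k\ge0$ with $r_k\le2\operatorname{diam}Z$. The sets $Z_0=Z\cap B_0$ and $Z_k=Z\cap B_k\setminus B_{k-1}$ partition $Z$, and $\omega\approx r_k^\theta m_k^{1/p}$ on $Z_k$. In particular $1/\omega\in L^p(\nu)$, so $N_\rho(f)<\infty$ implies $f\in L^1(\nu)$.

Let $\|\nabla v\|\le1$. Lemma 2, (F1) and (5) give
$$\|Tv-v_{B_k}\|_{L^p(B_k,\nu)}\lesssim r_k^\theta,\qquad|v_{B_j}-v_{B_{j-1}}|\lesssim r_j\,\mu(B_j)^{-1/p}\lesssim r_j^\theta m_j^{-1/p}.$$
Sum over the sets $Z_k$. Since $m_j$ grows geometrically by (2),
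$$\Big\|\frac{Tv-v_{B_0}}\omega\Big\|_{L^p(\nu)}\lesssim\sum_k\sum_{j=0}^k2^{-(k-j)\theta}m_j^{-1/p}\lesssim\sum_jm_j^{-1/p}\lesssim m_0^{-1/p}.$$
An admissible $f$ has integral zero, so Hölder's inequality yields
$$\Big|\int_Zf\,Tv\,d\nu\Big|\lesssim N_\rho(f)\,\|\nabla v\|\qquad(v\in D). \tag{7}$$

Lemma 1(b) with $V=D/\mathbb R$ now gives existence and uniqueness. Testing (1) with $u$ gives $\|\nabla u\|^{p-1}\lesssim N_\rho(f)$.

For stability, test the equations for $u_1$ and $u_2$ with $u_1-u_2$ and subtract. By (7), Lemma 1(a) applies with $\Lambda\approx N_\rho(f_1-f_2)$. Together with the bounds on $\|\nabla u_i\|$, this is (3). ∎

*Proof of Proposition C.* By uniform perfectness there is $x_1\in Z$ with $\rho\lesssim d(x_0,x_1)<\rho/2$. Put $t=d(x_0,x_1)/3$, $m=\nu(B(x_0,\rho))$, and
$$f=\frac{\chi_{B(x_0,t)}}{\nu(B(x_0,t))}-\frac{\chi_{B(x_1,t)}}{\nu(B(x_1,t))},\qquad\varphi=\min\Big\{1,\Big(2-\frac{d(\cdot,x_0)}t\Big)_+\Big\}.$$
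Both balls lie in $B(x_0,\rho)$ and have $\nu$-measure comparable to $m$. So $f$ is admissible and $N_\rho(f)\approx\rho^\theta m^{-1/p}$. Also
$$\|\nabla\varphi\|\lesssim\rho^{-1}\mu(B(x_0,\rho))^{1/p}\approx\rho^{-\theta}m^{1/p}.$$
Therefore
$$1=\int f\varphi\,d\nu=\mathcal E(u,\varphi)\le\|\nabla u\|^{p-1}\|\nabla\varphi\|\lesssim\|\nabla u\|^{p-1}/N_\rho(f).$$
The second inequality of the proposition holds because $\omega^{p'}\ge J$. ∎

## 5. Harnack's inequality

*Proof of Theorem A(3).* The function $\min\{u,0\}$ has trace zero. Testing (1) with it shows that its gradient vanishes. It is thus a constant with trace zero, and so $u\ge0$ on $X$. By (1), $u$ is $p$-harmonic in the open subset $U=\Omega\cup W$ of $X$.

We claim that for $K\ge1$ and $x,y\in U$,
$$d(x,y)\le K\operatorname{dist}(\{x,y\},Z\setminus W)\quad\Longrightarrow\quad u(x)\le C_K\,u(y). \tag{8}$$
Take the curve (6). Each of its points either lies within $d(x,y)/(2K)$ of an endpoint or has $\delta\ge d(x,y)/(2AK)$. So the whole curve stays at distance at least $d(x,y)/(2AK)$ from $Z\setminus W$. The Harnack inequality of (F3) therefore applies to the balls of radius $d(x,y)/(8AKL)$ centred on the curve. A chain of $O(A^2KL)$ such balls joins $x$ to $y$, which proves (8).

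Taking $K=2$ gives the assertion. ∎

## 6. Hölder continuity

*Proof of Theorem A(4).* Constants may now depend on $q,Q,\varepsilon$. Replace $(d,\mu,\nu)$ by $(d/R,\ \mu/\mu(B),\ R^\Theta\nu/\mu(B))$. This preserves the hypotheses and multiplies the datum by a constant, so we may assume $R=\mu(B)=1$. By homogeneity we may also assume $\|\nabla u\|\le1$ and $\|f\|_{L^q(2B,\nu)}\le1$.

Let $\sigma=|f|\chi_{2B}\,\nu$ and $s=\alpha(p-1)$. Suppose $t\le\lambda$ and $B(z,t)$ contains a point $\xi\in Z\cap2B$. Then $\nu(B(\xi,2t))\gtrsim t^Q$ by (2) and (H2), so Hölder's inequality and (5) give
$$\sigma(B(z,t))\le\nu(B(\xi,2t))^{1-1/q}\lesssim t^{-\Theta-Q/q}\mu(B(z,t))=t^{s-p}\mu(B(z,t)).$$
Balls missing $Z\cap2B$ have $\sigma$-measure zero. Thus Lemma 2 applies to $\sigma$ on balls of radius at most 1.

**Step 1: comparison.** Fix $x\in\frac32B$ and write $B_r=B(x,r)$ and $e(r)=e_u(B_r)$. Let $r\le1/8$. By (F1), the functions vanishing a.e. outside $B_r$ form a closed subspace $V$ of $D/\mathbb R$. Lemma 1(b) gives a function $h$, equal to $u$ a.e. outside $B_r$, with $\mathcal E(h,\cdot)=0$ on $V$ and $e_h(B_r)\le e(r)$.

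Put $w=u-h$. Its trace vanishes outside $B_{2r}\subset2B$. By Lemma 2 and (F1),
$$\begin{aligned}\mathcal E(u,w)-\mathcal E(h,w)=\int f\,Tw\,d\nu
&\le\sigma(B_{2r})^{1/p'}\|Tw-w_{B_{2r}}\|_{L^p(B_{2r},\sigma)}+\sigma(B_{2r})\,|w_{B_{2r}}|\\
&\lesssim r^{s-p}\mu(B_r)\,e_w(B_r).\end{aligned}$$
Apply Lemma 1(a) on $B_r$, with the measure $r^p\mu/\mu(B_r)$ and $\Lambda\approx r^s$. This gives
$$e_w(B_r)\lesssim e(r)^{1-a}\,r^{a\alpha}. \tag{9}$$

**Step 2: the case $\varepsilon<\beta_0$.** For $\eta\le1/(2L)$, (4) and (9) give
$$e(\eta r)\le e_h(B_{\eta r})+e_w(B_{\eta r})\le C\eta^{\beta_0}e(r)+C_\eta\,e(r)^{1-a}r^{a\alpha}.$$
Fix $\eta$ with $C\eta^{\beta_0}\le\eta^\varepsilon/4$. Young's inequality and $\varepsilon\le\alpha$ then give
$$e(\eta r)\le\tfrac12\eta^\varepsilon e(r)+C'r^\varepsilon\qquad(r\le1/8).$$
Since $\|\nabla u\|\le1$, we have $e(r)\lesssim1$ for $\eta/8\le r\le6\lambda$. Iterating, $e(r)\lesssim r^\varepsilon$ for all $r\le6\lambda$.

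Telescoping as in Lemma 2 shows that $u$ has a Lebesgue value $u(x)$ at every $x\in\frac32B$, with $|u(x)-u_{B(x,r)}|\lesssim r^\varepsilon$ for $r\le3$. For $x,y\in\frac32B$ and $r=d(x,y)$, (F1) gives $|u_{B(x,r)}-u_{B(y,r)}|\lesssim e(2\lambda r)\lesssim r^\varepsilon$. Hence $|u(x)-u(y)|\lesssim d(x,y)^\varepsilon$ on $\frac32B$.

**Step 3: the endpoint exponent $\beta_0$, when $\beta_0<\alpha$.** Choose $\zeta>0$ with $\zeta Q_\mu<a(\alpha-\beta_0)$. Then choose $\beta<\beta_0$ so close to $\beta_0$ that
$$\beta_1:=\min\{(1+\zeta)\beta,\ (1-a)\beta+a\alpha-\zeta Q_\mu\}>\beta_0 .$$
Fix $r_0\le1/8$ with $r_0^\zeta\le1/(4L)$. Let $x\in B$, $r\le r_0$, $y\in B_{r/L}$ and $t=r^{1+\zeta}$.

Apply Step 2 with exponent $\beta$, and (4) on $B(y,r/2)$. Both $u$ and $h$ then have oscillation $\lesssim t^\beta$ on $B(y,t)$. So by (F1) and (9),
$$|w(y)|\lesssim t^\beta+|w|_{B(y,t)}\lesssim t^\beta+(r/t)^{Q_\mu}e_w(B_r)\lesssim r^{\beta_1}.$$

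Next let $k=\sup_{B_r}u$. The function $(h-k)_+\chi_{B_r}$ equals $\min\{(h-k)_+,(h-u)_+\}$ a.e., so it lies in $V$. Testing the equation for $h$ with it shows that $h\le k$ on $B_r$. The same argument applies from below, so $\operatorname{osc}_{B_r}h\le\operatorname{osc}_{B_r}u$. Now (F3) yields
$$\operatorname{osc}_{B_{r/L}}u\le L^{-\beta_0}\operatorname{osc}_{B_r}u+Cr^{\beta_1}.$$
Divide by $(r/L)^{\beta_0}$ and iterate along $r=L^{-j}r_0$. The errors form a convergent geometric series, so $\operatorname{osc}_{B_r}u\lesssim r^{\beta_0}$ for $r\le r_0$. Pairs of points at distance at least $r_0$ are covered by Step 2. ∎

## 7. The fractional p-Laplacian

*Proof of Theorem B.* Passing between $d_Z$ and $d$ changes $[\,\cdot\,]$, $J$ and $N_\rho$ only by bounded factors. The appendix proves:

**(T)** $[Tv]\lesssim\|\nabla v\|$ for all $v\in D$. Every $g\in HB$ is the trace of some $Pg\in D$ with $\|\nabla Pg\|\lesssim[g]$.

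By (T), the functions with constant trace form a closed subspace $V$ of $D/\mathbb R$. Lemma 1(b) with $u_0=Pg$ and $\Phi=0$ gives the unique $\hat g$, the additive constant being fixed by $T\hat g=g$. Moreover
$$[g]\lesssim\|\nabla\hat g\|\le\|\nabla Pg\|\lesssim[g].$$
This is the energy comparison. Its constants do not involve uniform perfectness, which the appendix does not use.

For $\varphi\in D$, the function $\varphi-\widehat{T\varphi}$ has trace zero, so $\mathcal E(\hat g,\varphi)=\mathcal E_T(g,T\varphi)$. Since $T$ maps $D$ onto $HB$, the equation $(-\Delta_p)^\theta g=f$ holds exactly when $\hat g$ solves (1). Conversely, every solution $u$ of (1) equals $\widehat{Tu}$.

Existence and uniqueness now follow from A(1), and stability from A(2) and (T). If $q>Q_\nu/\theta$, then $\alpha>\theta$, so A(4) gives the Hölder exponent $\min\{\theta,\beta_0\}$. Harnack's inequality is (8), with $K$ determined by the constant in $d\approx d_Z$. ∎

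## Appendix. Proof of (T)

This is a condensed form of the chaining and averaging arguments of [Ma, GS1]. Here $Z$ is unbounded, so (H2) holds at all scales.

**The trace.** For $x\in Z$ and $j\in\mathbb Z$, put
$$W_j(x)=\{z\in B(x,2^{j+2}):\delta(z)>2^j/(2A)\},\qquad b_j(x)^p=\frac{2^{jp}}{\mu(B(x,2^j))}\int_{W_j(x)}|\nabla v|^p\,d\mu .$$
By Fubini's theorem and (5), the numbers $c_j=2^{-j\theta}\|b_j\|_{L^p(\nu)}$ satisfy
$$\sum_jc_j^p\lesssim\sum_j\int_{\{2^j/(2A)<\delta<2^{j+2}\}}|\nabla v|^p\,d\mu\lesssim\|\nabla v\|^p .$$

Let $x\ne y$ be points at which $Tv$ exists, joined by the curve (6). Put $c=1/(4\lambda A)$, $t_k=(1-c)^k\ell/2$ and $B_k=B(\gamma(t_k),ct_k)$. Then $B_{k+1}\subset2B_k$, and $v_{B_k}\to Tv(x)$ by doubling. If $2^j\le t_k<2^{j+1}$, then $2\lambda B_k\subset W_j(x)$, so (F1) gives $|v_{B_k}-v_{B_{k+1}}|\lesssim b_j(x)$. Each $j$ arises from boundedly many $k$. The same argument from the other endpoint starts with the same ball $B_0$. Hence
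$$|Tv(x)-Tv(y)|\lesssim\sum_{2^j\le A\,d(x,y)}\big(b_j(x)+b_j(y)\big).$$
The kernel of $[\,\cdot\,]^p$ is symmetric up to a bounded factor. Splitting into the ranges $2^{i-1}\le d(x,y)<2^i$ and using Young's convolution inequality, we get
$$[Tv]^p\lesssim\sum_i\Big(\sum_{2^j\le A2^i}2^{-(i-j)\theta}c_j\Big)^p\lesssim\sum_jc_j^p\lesssim\|\nabla v\|^p .$$

**The extension.** For $z\in\Omega$, put
$$\psi_z(x)=(3\delta(z)-d(z,x))_+,\qquad Pg(z)=\frac{\int\psi_z\,g\,d\nu}{\int\psi_z\,d\nu},\qquad S_z=Z\cap B(z,4\delta(z)).$$
The denominator is comparable to $\delta(z)\nu(S_z)$. The map $z\mapsto\psi_z(x)$ is 4-Lipschitz, and $\psi_{z'}$ vanishes on $Z\setminus S_z$ when $d(z,z')<\delta(z)/4$. So $Pg$ is locally Lipschitz in $\Omega$. By the quotient rule, for every $b\in\mathbb R$,
$$|Pg(z)-b|+\delta(z)\operatorname{Lip}Pg(z)\lesssim\frac1{\nu(S_z)}\int_{S_z}|g-b|\,d\nu. \tag{10}$$

Fix $x\in Z$, and consider the points $z$ with $x\in S_z$ and $2^j\le\delta(z)<2^{j+1}$. They lie in $B(x,2^{j+3})$, so they have total $\mu$-measure $\lesssim2^{j\Theta}\nu(B(x,2^j))$. Each of them has $\nu(S_z)\approx\nu(B(x,2^j))$ and $\operatorname{diam}S_z<2^{j+4}$.

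Take $b$ in (10) to be the $\nu$-mean of $g$ on $S_z$. Jensen's inequality and Fubini's theorem give
$$\int_\Omega(\operatorname{Lip}Pg)^p\,d\mu\lesssim\iint|g(x)-g(y)|^p\sum_{2^{j+4}>d(x,y)}\frac{2^{-j\theta p}}{\nu(B(x,2^j))}\,d\nu(x)\,d\nu(y)\lesssim[g]^p .$$
Since $\operatorname{Lip}Pg$ is an upper gradient of $Pg$ in $\Omega$, (F2) gives $Pg\in D$ with the required bound.

Finally, take $b=g(\xi)$ with $\xi\in Z$. The same use of Fubini's theorem gives
$$\int_{B(\xi,r)}|Pg-g(\xi)|\,d\mu\lesssim\sum_{2^j<r}2^{j\Theta}\int_{B(\xi,5r)}|g-g(\xi)|\,d\nu .$$
If $\xi$ is a $\nu$-Lebesgue point of $g$, the right side is $o(\mu(B(\xi,r)))$ as $r\to0$, by (H2). Hence $TPg=g$ $\nu$-a.e. ∎
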